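\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\vv}{{\bf v}}
\newcommand{\xx}{{\bf x}}
\newcommand{\ee}{{\bf e}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Relaxation of Generalized Poisson-Kac processes in rough flows:
sharp decay times for norms and entropies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The energy dissipation and entropy functions of a Generalized Poisson-Kac
(GPK) process in an incompressible flow are known to be monotonic in time.
We prove that on the torus they relax exponentially, under a spanning
condition on the stochastic velocities, and we determine the worst-case
relaxation times up to constants. For stochastic speed $b$ and transition
rate $\lambda$, the $L^2$-norm relaxes in a time of order
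$(b^2+\lambda^2+U^2)/(\lambda b^2)$, where $U$ is the oscillation of the flow.
For the entropy, $U^2$ must be replaced by the supremum of
$\omega(r)^2\log(e/r)$ over the scales at which the modulus of continuity
$\omega$ of the flow exceeds a fixed multiple of $b$. The estimates involve
no derivative of the flow and no symmetry of the transitions, and a steady
vortex attains them. Hence stirring can slow relaxation down, and among
merely bounded flows the $L^2$-norm has a uniform decay rate while the
entropy has none. In potential flows the entropy stays bounded even when
the $L^2$-norm diverges.
\end{abstract}

\section{Introduction}

Generalized Poisson-Kac processes are described in \cite{part1}. A particle
is carried by a deterministic field $\vv$ and by one of $N$ stochastic
velocities, selected by a Markov chain. Giona, Brasiello and Crescitelli
\cite{part2} showed that, for solenoidal $\vv$, suitable $L^2$-norms and
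Boltzmann-Shannon entropies of the partial probability densities are
monotonic in time. They observed exponential relaxation numerically in a
chaotic flow, and left potential flows open. Monotonicity gives no rate,
since the dissipation vanishes at every local equilibrium, however
inhomogeneous in space.

This article supplies the rates and their dependence on the flow.
Let $b$ and $\lambda$ be the characteristic stochastic speed and transition
rate, and $\omega$ the spatial modulus of continuity of $\vv$.
Section \ref{sec2} proves that, on the unit torus, the distance of the
entropy from its equilibrium value is halved within a time of order
\begin{equation}
\frac1\lambda+\frac{\lambda}{b^2}+\frac{1}{\lambda b^2}\,
\sup_{r\,:\,\omega(r)\gtrsim b}\ \omega(r)^2\log\frac er .
\label{intro}
\end{equation}
The $L^2$-norm obeys the same bound with $\omega(1)^2$ in place of the
supremum. The flow may depend on time in an arbitrary measurable way.

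The quantitative results closest to these concern kinetic equations without
an advecting flow, in $L^2$ \cite{dms,aac,aesw} or in entropy
\cite{evans,mw}. For smooth switched vector fields, exponential ergodicity
is known with constants that are not explicit in the fields \cite{blmz,bhs}.
To our knowledge, no earlier result gives the dependence of the relaxation
time on the flow, or covers flows that are not Lipschitz. These works are
discussed further next to the corresponding proofs.

Section \ref{sec3} shows, by means of a vortex, that (\ref{intro}) is
optimal for every concave modulus of continuity, up to the constants in the
prefactor and in the threshold. Section \ref{sec4} deals with the Kac limit,
discontinuous flows and potential flows.

\section{Norm dynamics and entropy decay}
\label{sec2}

After stating the result we proceed from the simpler functional to the
harder one. We first estimate the $L^2$-norm at an arbitrary length scale.
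We then show that partial waves moving in different directions cannot be
strongly concentrated on the same set. The two estimates together give the
decay of the entropy.

\subsection{Setting and relaxation times}

On $\T^n=\R^n/{\mathbb Z}^n$ the partial probability densities satisfy
\[
\partial_tp_\alpha=-\nabla\cdot[(\vv(\xx,t)+{\bf b}_\alpha)p_\alpha]
-\lambda_\alpha p_\alpha+\sum_{\gamma=1}^N\lambda_\gamma A_{\alpha,\gamma}p_\gamma ,
\]
where $\lambda_\alpha>0$ and ${\bf A}$ is irreducible and left-stochastic.
Let $\pi_\alpha>0$ be the stationary probabilities of the chain, and set
$\lambda=\max_\alpha\lambda_\alpha$ and
$a_{\alpha\gamma}=\lambda_\gamma A_{\alpha,\gamma}\pi_\gamma/\lambda$.
Stationarity means that
\begin{equation}
\sum_\gamma a_{\alpha\gamma}=\sum_\gamma a_{\gamma\alpha}\le\pi_\alpha .
\label{balance}
\end{equation}
By adding a constant to $\vv$ we can assume
$\sum_\alpha\pi_\alpha{\bf b}_\alpha=0$. Write ${\bf b}_\alpha=b\,\ee_\alpha$
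with $b=\max_\alpha|{\bf b}_\alpha|$. The ratios
$h_\alpha=p_\alpha/\pi_\alpha$ solve
\begin{equation}
\partial_th_\alpha+\nabla\cdot[(\vv+b\ee_\alpha)h_\alpha]=\lambda(Lh)_\alpha ,
\quad
(Lh)_\alpha=\frac1{\pi_\alpha}\sum_\gamma a_{\alpha\gamma}(h_\gamma-h_\alpha).
\label{gpk}
\end{equation}
The letters $c$ and $C$ denote positive constants that depend only on $n$,
$(\pi_\alpha)$, $(a_{\alpha\gamma})$ and $(\ee_\alpha)$. They never depend on
$b$, $\lambda$, $\vv$ or the solution.

We take $\vv$ bounded, measurable in $t$, and smooth in $\xx$ with bounded
spatial derivatives. The smoothness is only qualitative and is removed in
paragraph \ref{sec41}. Regarding $\vv$ as periodic on $\R^n$, put
\[
\omega(r)=\sup_t\ \sup_{|\xx-{\bf y}|\le r}|\vv(\xx,t)-\vv({\bf y},t)| .
\]
This function is non-decreasing and subadditive. The field $\vv$ is
solenoidal unless otherwise stated.

Write $\av f=\sum_\alpha\pi_\alpha\int_{\T^n}f_\alpha\,d\xx$ and
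$\|f\|^2=\av{f^2}$, and define
\[
\phi(x)=x\log x-x+1,\qquad \psi(x,y)=x\log(x/y)-x+y .
\]
Both functions are non-negative. For $h\ge0$ with $\av h=1$, the two
quantities of interest are $\|h-1\|^2$ and the relative entropy
$H=\av{\phi(h)}$. If $\pi_\alpha=1/N$, then $H=\log N-S_{BS}$, where $S_{BS}$
is the Boltzmann-Shannon entropy of \cite{part2}.

The evolution (\ref{gpk}) preserves positivity, constants and mass, so
$\av{\Phi(h)}$ is non-increasing for every convex $\Phi$. This is an instance
of the general relative entropy principle \cite{mmp}. Using (\ref{balance}),
\begin{align}
\frac d{dt}\|f\|^2&=-\lambda\sum_{\alpha,\gamma}a_{\alpha\gamma}
\int(f_\alpha-f_\gamma)^2\,d\xx , \label{energy}\\
\frac d{dt}\av{\phi(h)}&=-\lambda\,{\mathcal D}[h],\qquad
{\mathcal D}[h]=\sum_{\alpha,\gamma}a_{\alpha\gamma}\int\psi(h_\gamma,h_\alpha)\,d\xx ,
\label{entropy}
\end{align}
for real solutions $f$ and positive solutions $h$. The weights $1/\pi_\alpha$
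are proportional to the weights $\lambda_\alpha$ of \cite{part2} when
${\bf A}$ is doubly stochastic. It is enough to consider Lipschitz data,
and positive $h$. General data follow by mollification, mixing with a
constant, $L^1$-contraction and lower semicontinuity.

Let $S_\gamma=\{\gamma\}\cup\{\alpha:A_{\alpha,\gamma}>0\}$ be the set of
states within one transition of $\gamma$. We use two conditions:
\begin{itemize}
\item[(A0)] the vectors $\ee_1,\dots,\ee_N$ affinely span $\R^n$;
\item[(A1)] for every $\gamma$, the vectors $\ee_\alpha$, $\alpha\in S_\gamma$,
affinely span $\R^n$.
\end{itemize}
Without (A0) there is no relaxation even for $\vv=0$. The two conditions
coincide when all transitions are allowed, as in the examples
$A_{\alpha,\gamma}=1/N$ of \cite{part2}. Under (A1) the width
\[
w=\min_\gamma\ \min_{|\xi|=1}\ \max_{\alpha,\alpha'\in S_\gamma}
(\ee_\alpha-\ee_{\alpha'})\cdot\xi
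\]
belongs to $(0,2]$.

Let $T_H(\vv)$ be the infimum of the times $T$ such that
$H(s+T)\le H(s)/2$ for every $s\ge0$ and every probability density assigned
at time $s$. Define $T_2(\vv)$ in the same way from $\|h-1\|^2$. By
monotonicity,
\[
H(t)\le2^{1-t/T_H}H(0),\qquad \|h(t)-1\|^2\le2^{1-t/T_2}\|h(0)-1\|^2 .
\]
Finally, with $\sup\emptyset=0$, set
\begin{align*}
\Theta(X)&=\frac{b^2+\lambda^2+X^2}{\lambda b^2},\\
W(\omega,\kappa)^2&=\sup\big\{\omega(r)^2\log(e/r)\ :\ 0<r\le1,\ \omega(r)>\kappa b\big\}.
\end{align*}

\begin{theorem}
\label{thm1}
Let $\vv$ be solenoidal.
\begin{itemize}
\item[(i)] Under {\rm (A0)}, $T_2(\vv)\le C\,\Theta(\omega(1))$.
\item[(ii)] Under {\rm (A1)}, $T_H(\vv)\le C\,\Theta(W)$, where $W=W(\omega,w/4)$.
\end{itemize}
\end{theorem}

\subsection{Energy dissipation at a given length scale}

For $0<\ell\le1$ let
\[
\theta_\ell=\frac{b^2+\lambda^2\ell^2+\omega(\ell)^2}{\lambda b^2}.
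\]

\begin{lemma}
\label{lem1}
Under {\rm (A0)}, every real solution $f$ of (\ref{gpk}) satisfies
\[
\|f(t)\|^2\le3e^{-ct/\theta_\ell}\|f(0)\|^2+C\ell^{-n}\av{|f(0)|}^2 .
\]
If $\ell=1$ and $\av f=0$, the last term can be omitted.
\end{lemma}

Since $\theta_1=\Theta(\omega(1))$, the last assertion proves Theorem
\ref{thm1}(i).

\begin{proof}
Let $\rho=\sum_\alpha\pi_\alpha f_\alpha$ and $f^\perp_\alpha=f_\alpha-\rho$,
so that $\|f\|^2=\|\rho\|^2+\|f^\perp\|^2$. By (\ref{energy}) and
irreducibility,
\begin{equation}
\frac d{dt}\|f\|^2\le-c\lambda\|f^\perp\|^2 .
\label{micro}
\end{equation}
The matrix $\Sigma=\sum_\alpha\pi_\alpha\ee_\alpha\otimes\ee_\alpha$ is
invertible by (A0). Put
${\bf J}=\Sigma^{-1}\sum_\alpha\pi_\alpha\ee_\alpha f^\perp_\alpha$ and
$D_t=\partial_t+\vv\cdot\nabla$. Taking moments of (\ref{gpk}) gives
\begin{equation}
D_t\rho=-b\nabla\cdot(\Sigma{\bf J}),\qquad
D_t{\bf J}=-b\nabla\rho-b\nabla\cdot{\bf P}+\lambda{\bf Q},
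\label{moments}
\end{equation}
where
${\bf P}=\sum_\alpha\pi_\alpha(\Sigma^{-1}\ee_\alpha)\otimes\ee_\alpha f^\perp_\alpha$
and ${\bf Q}=\Sigma^{-1}\sum_\alpha\pi_\alpha\ee_\alpha(Lf^\perp)_\alpha$.
The $L^2$-norms of ${\bf J}$, ${\bf P}$ and ${\bf Q}$ are at most $C\|f^\perp\|$.

Fix a smooth radial probability density $K$ supported in the unit ball, and let
\[
{\bf G}(\xx)=\frac{\xx}{|S^{n-1}|\,|\xx|^n}\int_{|{\bf y}|>|\xx|}K({\bf y})\,d{\bf y}.
\]
This is a gradient field supported in the unit ball, with
$\int|{\bf G}|\le1$ and $\nabla\cdot{\bf G}=\delta_0-K$. Let ${\mathcal G}$ be
convolution with $\ell^{1-n}{\bf G}(\cdot/\ell)$, and let
$K_\ell=\ell^{-n}K(\cdot/\ell)$. On $L^2$, the operator ${\mathcal G}$ has norm
at most $\ell$. Each $\partial_j{\mathcal G}_k$ has norm at most $2$, because its
symbol is $\xi_j\xi_k|\xi|^{-2}(1-\widehat K(\ell\xi))$. Moreover, with
$(\cdot,\cdot)$ the scalar product of $L^2(\T^n)$,
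\begin{equation}
(\rho,\nabla\cdot{\mathcal G}\rho)=\|\rho\|^2-(\rho,K_\ell*\rho)\ge c\|\rho\|^2-Z .
\label{macro}
\end{equation}
Here $Z=C\ell^{-n}\av{|f(0)|}^2$, since the periodization of $K_\ell$ is
bounded by $C\ell^{-n}$ and $\av{|f|}$ is non-increasing. If $\ell=1$ and
$\av f=0$ we can take $Z=0$, since
$\sup_{k\in{\mathbb Z}^n\setminus\{0\}}|\widehat K(2\pi k)|<1$.

The flow enters only through a commutator, for which
\begin{equation}
\|[\vv\cdot\nabla,{\mathcal G}]\rho\|\le C\omega(\ell)\|\rho\| .
\label{comm}
\end{equation}
To see this, tile $[0,1]^n$ with equal cubes $I$ of side between $\ell/2$ and
$\ell$. Let $I'$ be the $\ell$-neighborhood of $I$ in $\R^n$, and let
$\tilde\vv$ be $\vv$ minus its value at the center of $I$. Constant fields
commute with ${\mathcal G}$, and $\nabla\cdot\vv=0$. Hence on $I$
\[
[\vv\cdot\nabla,{\mathcal G}]\rho=\tilde\vv\cdot\nabla{\mathcal G}(1_{I'}\rho)
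-{\mathcal G}\nabla\cdot(1_{I'}\tilde\vv\rho).
\]
Since $|\tilde\vv|\le C\omega(\ell)$ on $I'$, the $L^2(I)$-norm of this
expression is at most $C\omega(\ell)\|\rho\|_{L^2(I')}$. The sets $I'$ have
bounded overlap, and (\ref{comm}) follows.

By incompressibility,
$\frac d{dt}({\bf J},{\mathcal G}\rho)=(D_t{\bf J},{\mathcal G}\rho)+({\bf J},D_t{\mathcal G}\rho)$.
Inserting (\ref{moments})--(\ref{comm}) and using Young's inequality,
\begin{align*}
\frac d{dt}({\bf J},{\mathcal G}\rho)
&\ge b\,(c\|\rho\|^2-Z)-C\big(b+\lambda\ell+\omega(\ell)\big)\|f^\perp\|\,\|\rho\|
-Cb\|f^\perp\|^2\\
&\ge b\,(c\|\rho\|^2-Z)-C\lambda b\,\theta_\ell\|f^\perp\|^2 .
\end{align*}
Consider
${\mathcal F}=\|f\|^2-\varepsilon(b\theta_\ell)^{-1}({\bf J},{\mathcal G}\rho)$.
Since $b\theta_\ell\ge2\ell$, for a small constant $\varepsilon$ we have
$\frac12\|f\|^2\le{\mathcal F}\le\frac32\|f\|^2$. Decreasing $\varepsilon$ if
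necessary, and using (\ref{micro}) and $\lambda\ge1/\theta_\ell$, we obtain
$\theta_\ell\,d{\mathcal F}/dt\le-c{\mathcal F}+Z$. Gronwall's lemma concludes
the proof.
\end{proof}

The functional ${\mathcal F}$ is of the type introduced by Dolbeault, Mouhot
and Schmeiser \cite{dms}, and a Nash-type use of the mass in that framework
appears in \cite{bdmms}. Optimal $L^2$ rates for discrete velocities without
a flow are studied in \cite{aac,aesw}. The compact support of ${\bf G}$ is what
confines the effect of the flow to $\omega(\ell)$.

\subsection{Overlap of the partial probability waves}

Lemma \ref{lem1} is not sufficient for the entropy, because it reduces the
logarithm of a large $L^2$-norm only linearly in time. For very concentrated
data we use the fact that ${\mathcal D}$ is large unless all the waves in
$S_\gamma$ are concentrated together. The next lemma limits how much they
can be. Condition (A1) is assumed from here on.

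\begin{lemma}
\label{lem2}
There is a constant $q>1$ with the following property. Fix $\gamma$, and let
${\bf u}$ be a measurable field on $\R^n\times\R$ with $|{\bf u}|\le w/4$.
For $\alpha\in S_\gamma$, let $\nu_\alpha\ge0$ be a distributional solution of
$\partial_t\nu_\alpha+\nabla\cdot[(\ee_\alpha+{\bf u})\nu_\alpha]=0$ on
$\R^n\times\R$, with $\int\nu_\alpha\,d\xx\le m$ at all times. Then
\[
\int_0^1\int_{|\xx|\le2}\Big(\min_{\alpha\in S_\gamma}\nu_\alpha\Big)^q
d\xx\,dt\le Cm^q .
\]
\end{lemma}

\begin{proof}
We can assume that $m=1$ and that no $\nu_\alpha$ vanishes identically. Let
${\bf i}_1,\dots,{\bf i}_n$ be the coordinate vectors. For each index
$j=(\alpha,k,\pm)$, with $\alpha\in S_\gamma$ and $1\le k\le n$, put
\[
\nu_j=\frac1{2n}\Big(1\pm\frac{2u_k}w\Big)\nu_\alpha,\qquad
{\bf y}_j=\Big(\ee_\alpha\pm\frac{nw}2\,{\bf i}_k,\ 1\Big)\in\R^{n+1}.
\]
Then $\nu_\alpha/(4n)\le\nu_j\le\nu_\alpha$ and, for fixed $\alpha$,
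\[
\sum_{k,\pm}\nu_j\,{\bf y}_j=(\ee_\alpha+{\bf u},1)\,\nu_\alpha .
\]
The continuity equation therefore has the constant-coefficient form
$\sum_{k,\pm}{\bf y}_j\cdot\nabla_{\xx,t}\nu_j=0$.

Let a superscript $s>0$ denote the action of the heat semigroup $e^{s\Delta}$
of $\R^{n+1}$. The functions $\nu_j^s$ are smooth, positive and bounded by
$(4\pi s)^{-n/2}$. Set ${\bf z}_j=\nabla_{\xx,t}\log\nu_j^s$. Denote by a bar
the arithmetic mean over all $j$, and write $\bar{\bf z}=(\xi,\xi_0)$ with
$\xi\in\R^n$. For every $\alpha$ we have
\[
\sum_{k,\pm}\frac{\nu_j^s}{\nu_\alpha^s}\,{\bf y}_j\cdot{\bf z}_j=0,\qquad
\sum_{k,\pm}\frac{\nu_j^s}{\nu_\alpha^s}\,{\bf y}_j=(\ee_\alpha+\tilde{\bf u}_\alpha,1),
\]
where $\tilde{\bf u}_\alpha=({\bf u}\nu_\alpha)^s/\nu_\alpha^s$ has modulus at
most $w/4$. Consequently
\[
|\xi_0+(\ee_\alpha+\tilde{\bf u}_\alpha)\cdot\xi|\le C\max_j|{\bf z}_j-\bar{\bf z}| ,
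\qquad\alpha\in S_\gamma .
\]
Choose $\alpha,\alpha'\in S_\gamma$ with
$(\ee_\alpha-\ee_{\alpha'})\cdot\xi\ge w|\xi|$. Subtracting the two
corresponding expressions bounds $w|\xi|/2$, and either of them then bounds
$|\xi_0|$. Thus, at every point and for every $s$,
\begin{equation}
|\bar{\bf z}|^2\le C_*\,\overline{|{\bf z}-\bar{\bf z}|^2},
\label{var}
\end{equation}
with a constant $C_*$ that can be taken independent of $\gamma$.

Let $q=1+1/C_*$, and let $F_s$ be the $q$-th power of the geometric mean of
the $\nu_j^s$. From $(\partial_s-\Delta)\log\nu_j^s=|{\bf z}_j|^2$ and
(\ref{var}),
\[
(\partial_s-\Delta)F_s
=F_s\big(q\,\overline{|{\bf z}|^2}-q^2|\bar{\bf z}|^2\big)
=qF_s\big(\overline{|{\bf z}-\bar{\bf z}|^2}-(q-1)|\bar{\bf z}|^2\big)\ge0 .
\]
The comparison principle for bounded supersolutions gives
$e^{(1-s)\Delta}F_s\le F_1\le1$ for $0<s\le1/2$. Evaluating at the origin
bounds the integral of $F_s$ over $\{|\xx|\le2,\ 0\le t\le1\}$ by $C$.
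As $s\to0$ we have $\nu_j^s\to\nu_j$ almost everywhere, and Fatou's lemma
gives the claim.
\end{proof}

Lemma \ref{lem2} is a non-endpoint inequality of multilinear Kakeya type,
which serves here only as a tool. The heat-flow method is that of Bennett,
Carbery and Tao \cite{bct}. Related estimates for Lipschitz curves and for
measures are found in \cite{guth,dpr,bo,dgpr}, and the endpoint fails in
dimension three and higher \cite{hj}. The device of applying the heat flow
to the product of a density and a rough coefficient is also central to the
higher integrability argument presented in \cite{loher}.

We now transfer the lemma to the GPK equation. Call $r>0$ \emph{admissible} if
\[
r\le\min(1,b/\lambda),\qquad\omega(6r)\le wb/4 ,
\]
and set $\tau=r/b\le1/\lambda$ and $R=r^{-n}\ge1$. Write
$\log_+=\max(\log,0)$.

\begin{lemma}
\label{lem3}
Let $r$ be admissible, and let $g\ge0$ solve (\ref{gpk}) with $m=\av g\le1$.
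The field $\vv$ need not be solenoidal. On every time interval of length $\tau$,
\[
\frac1\tau\int\av{g\log_+(g/R)}\,dt\le\frac C\tau\int{\mathcal D}[1+g]\,dt+Cm .
\]
\end{lemma}

\begin{proof}
Take the interval to be $[0,\tau]$, and put
$\mu_\gamma=\min_{\alpha\in S_\gamma}g_\alpha$. We first show that
\begin{equation}
\frac1\tau\int_0^\tau\int_{\T^n}\mu_\gamma^q\,d\xx\,dt\le CR^{q-1}m^q .
\label{overlap}
\end{equation}
Let $\nu_\alpha$ solve the continuity equation with velocity
$\vv+b\ee_\alpha$ and final value $g_\alpha(\tau)$. Since
$(Lg)_\alpha\ge-g_\alpha$ and $\lambda\tau\le1$, integration along
characteristics gives $g_\alpha\le e\,\nu_\alpha$ on $[0,\tau]$.

Lift all functions to $\R^n$. Choose a finite grid $Y\subset[0,1)^n$ such that
the balls $B({\bf y},r)$, ${\bf y}\in Y+{\mathbb Z}^n$, cover $\R^n$ and the
balls $B({\bf y},4r)$ have bounded overlap. The numbers
$m_{\bf y}=\sum_\alpha\int_{B({\bf y},4r)}g_\alpha(\tau)\,d\xx$ then satisfy
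$\sum_{{\bf y}\in Y}m_{\bf y}\le Cm$.

Let ${\bf X}_{\bf y}(t)$ be the trajectory of $\vv$ that reaches ${\bf y}$ at
time $\tau$. In the variables $\xx'=(\xx-{\bf X}_{\bf y}(t))/r$ and
$t'=t/\tau$, the velocity of $\nu_\alpha$ is $\ee_\alpha+{\bf u}$, where
\[
{\bf u}=\big[\vv({\bf X}_{\bf y}+r\xx',t)-\vv({\bf X}_{\bf y},t)\big]/b .
\]
For $|\xx'|\le6$ we have $|{\bf u}|\le w/4\le1/2$, so speeds there are at most
$3/2$. Restrict the final value of $\nu_\alpha$ to $|\xx'|\le4$. For
$0\le t'\le1$, the resulting solution is supported in $|\xx'|\le11/2$ and
agrees with $\nu_\alpha$ on $|\xx'|\le2$. Its mass in the new variables is at
most $Rm_{\bf y}$. Set ${\bf u}=0$ outside $\{|\xx'|\le6,\ 0\le t'\le1\}$ and
continue this solution to all $t'$ by translation. Lemma \ref{lem2} gives
\[
\int_0^\tau\int_{|\xx-{\bf X}_{\bf y}(t)|\le2r}\mu_\gamma^q\,d\xx\,dt
\le C\tau R^{-1}(Rm_{\bf y})^q .
\]
These tubes cover $\T^n\times[0,\tau]$. Indeed, any trajectory of $\vv$ ends
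within distance $r$ of a grid point ${\bf y}$, and its speed relative to
${\bf X}_{\bf y}$ is at most $b/2$ inside the tube. Summing over $Y$ and using
$\sum m_{\bf y}^q\le(\sum m_{\bf y})^q$ proves (\ref{overlap}).

Next, for $0\le\mu\le x$,
\begin{equation}
(q-1)\,x\log_+\frac xR\le q\,x\log\frac{2(1+x)}{1+\mu}+R^{1-q}\mu^q .
\label{young}
\end{equation}
If $\mu\le R$, this follows from $1+\mu\le2R$. If $\mu>R$, the inequality
$\psi(x/R,(\mu/R)^q)\ge0$ yields
$(q-1)x\log(x/R)\le qx\log(x/\mu)+R^{1-q}\mu^q$, and $1+\mu\le2\mu$.
We also have
\[
x\log\frac{1+x}{1+\mu}\le\psi(1+x,1+\mu)+x .
\]
Take $x=g_\gamma$ and $\mu=\mu_\gamma$. At each point $\mu_\gamma=g_\alpha$ for
an index with $\alpha=\gamma$ or $a_{\alpha\gamma}>0$. Integrating
(\ref{young}) and summing over $\gamma$ therefore gives
\[
\av{g\log_+(g/R)}\le C{\mathcal D}[1+g]+Cm+CR^{1-q}\sum_\gamma\int\mu_\gamma^q\,d\xx .
\]
Average in time and use (\ref{overlap}), with $m^q\le m$.
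\end{proof}

\subsection{Entropy decay}

Write $\Theta=\Theta(W)$ and
\[
\phi_+(x)=\phi(x)1_{\{x\ge1\}}=\int_1^\infty(x-M)_+\frac{dM}M .
\]
This representation lets us treat each level $M$ of the density separately.
High levels are controlled by Lemma \ref{lem3}, and the remaining ones by
Lemma \ref{lem1} at a scale adapted to $M$.

\begin{lemma}
\label{lem4}
There is a constant $C_0\ge1$ such that, for $t\ge C_0\Theta$ and every
solution $g\ge0$ with $m=\av g\le1$,
\[
\av{\phi_+(g(t))}\le\frac{C\Theta}t\,\av{\phi(1+g(0))}+Cm .
\]
\end{lemma}

\begin{proof}
Choose
\[
r=\tfrac16\min\big\{1,\ b/\lambda,\ \exp(-16W^2/(wb)^2)\big\}.
\]
This scale is admissible, because $\omega(6r)>wb/4$ would imply
$\omega(6r)^2\log(e/(6r))>W^2$, against the definition of $W$. Moreover
\begin{equation}
\log R\le C\big(1+\lambda^2/b^2+W^2/b^2\big)=C\lambda\Theta .
\label{logR}
\end{equation}
Let $E(M,t)=\av{(g(t)-M)_+}$, which is non-increasing in $t$.

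Consider first $M\ge R$. The integral $\int_R^\infty E(M,t)\,dM/M$ is
non-increasing in $t$ and is bounded by $\av{g\log_+(g/R)}$. Since $1+g$ is a
solution, (\ref{entropy}) gives
$\lambda\int_0^\infty{\mathcal D}[1+g]\,dt\le\av{\phi(1+g(0))}$.
As $t\ge1/\lambda\ge\tau$, consecutive intervals of length $\tau$ fill at
least half of $[0,t]$. Averaging Lemma \ref{lem3} over them,
\begin{equation}
\int_R^\infty E(M,t)\frac{dM}M\le\frac C{\lambda t}\av{\phi(1+g(0))}+Cm .
\label{high}
\end{equation}

Now let $1\le M\le R$ and $\ell=M^{-1/(2n)}$. By the definition of $W$,
\[
\omega(\ell)^2\log(1/\ell)\le W^2+b^2\log(1/\ell).
\]
Together with $\ell^2\log(1/\ell)\le1$ and (\ref{logR}), this implies
\[
\theta_\ell\log M\le C\big(\lambda^{-1}\log R+\Theta\big)\le C\Theta .
\]
Put $k=t/(C_0\Theta)\ge1$. If $C_0$ is large enough, the exponential in Lemma
\ref{lem1} satisfies $e^{-ct/\theta_\ell}\le M^{-k}$.

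Let $f$ be the solution with initial value $\min(g(0),M^k)$. Then
$\|f(0)\|^2\le M^km$, and Lemma \ref{lem1} gives
\[
\|f(t)\|^2\le3m+CM^{1/2}m^2\le CM^{1/2}m .
\]
The remainder $g-f$ is non-negative and has mass $E(M^k,0)$. Since
$(f-M)_+\le f^2/M$,
\[
E(M,t)\le CM^{-1/2}m+E(M^k,0).
\]
Integrating, with the substitution $M\mapsto M^k$ in the last term,
\begin{equation}
\int_1^RE(M,t)\frac{dM}M\le Cm+\frac1k\av{\phi_+(g(0))} .
\label{middle}
\end{equation}
Add (\ref{high}) and (\ref{middle}), and use $\phi_+(x)\le\phi(1+x)$ and
$1/\lambda\le\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
All estimates are invariant under time shifts, so we start from time zero.
Let $H_0=H(0)$ and $M_0\ge e^2$. Decompose $h=1+f+g$, where $f$ and $g$ are the
solutions with
\[
f(0)=\min(h(0),M_0)-1,\qquad g(0)=(h(0)-M_0)_+ .
\]
Then $f\ge-1$, $g\ge0$ and $m=\av g=-\av f\le1$. We have
\[
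m\le\frac{H_0}{\log M_0-1},\qquad\|f(0)\|^2\le2M_0H_0,\qquad
\av{\phi(1+g(0))}\le H_0 .
\]
These follow, respectively, from $\phi(x)\ge x(\log M_0-1)$ for $x\ge M_0$,
from $\phi''\ge1/M_0$ on $(0,M_0]$, and from the monotonicity of $\phi$ on
$[1,\infty)$.

Since $\omega(1)^2\le W^2+b^2$, we have $\theta_1\le2\Theta$. Lemma \ref{lem1},
applied to the zero-mean solution $f+m$, gives
\[
\|f(t)\|^2\le m+6M_0e^{-ct/\Theta}H_0 .
\]
Furthermore, pointwise,
\[
\phi(1+f+g)\le4f^2+C\big(\phi_+(g)+g\big).
\]
For $g\le|f|$ this follows from $\phi(1+y)\le y^2$. For $g>|f|$ we have
$0<f+g\le2g$, and $\phi(1+2g)\le2g\log(1+2g)\le C(\phi_+(g)+g)$.
Combining these bounds with Lemma \ref{lem4}, for $t\ge C_0\Theta$,
\[
H(t)\le C\Big[M_0e^{-ct/\Theta}+\frac\Theta t+\frac1{\log M_0-1}\Big]H_0 .
\]
Choose $M_0$ large, and then $t/\Theta$ large, both depending only on the
constants. The factor multiplying $H_0$ is then at most $1/2$.
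\end{proof}

The last step plays the role of Rothaus' tightening of a defective
logarithmic Sobolev inequality \cite{rothaus}, and Lemma \ref{lem3} is akin to
the space-time inequalities of \cite{lilu}. For Gaussian velocities and no
advecting flow, exponential entropy decay was proved by Evans \cite{evans}
and, with accelerated rates based on Lu's method \cite{lu}, by Monmarch\'e
and Wang \cite{mw}. For a smooth steady field, the bracket and accessibility
criteria of \cite{blmz,bhs} lead to exponential convergence through a
minorization condition. That route differentiates the flow map with respect
to the switching times, a step which the present proof avoids.

\section{Stirring and slow relaxation}
\label{sec3}

This section shows that no term in Theorem \ref{thm1} can be improved. Let
$\Omega$ be a non-negative, non-decreasing, concave function on $(0,1]$; we
allow $\Omega(0^+)>0$. Let ${\mathcal V}_\Omega$ be the class of solenoidal
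fields, smooth as in Section \ref{sec2}, with $\omega\le\Omega$ on $(0,1]$.

\begin{theorem}
\label{thm2}
Let $n\ge2$ and assume {\rm (A1)}. There is a constant $C_1$ such that, for all
$b$, $\lambda$ and $\Omega$,
\begin{align*}
c\,\Theta(\Omega(1))&\le\sup_{\vv\in{\mathcal V}_\Omega}T_2(\vv)\le C\,\Theta(\Omega(1)),\\
c\,\Theta\big(W(\Omega,C_1)\big)&\le\sup_{\vv\in{\mathcal V}_\Omega}T_H(\vv)
\le C\,\Theta\big(W(\Omega,w/4)\big).
\end{align*}
The lower bounds hold already among steady flows, and the first line needs
only {\rm (A0)}.
\end{theorem}

The upper bounds are Theorem \ref{thm1}. The lower bounds are proved in the
next two paragraphs.

\subsection{Slowly varying observables}

\begin{lemma}
\label{lem5}
Let $\vv$ be steady and solenoidal. Let $\zeta_\alpha$ be Lipschitz functions
on $\T^n$ such that $\sigma_\alpha=(\vv+b\ee_\alpha)\cdot\nabla\zeta_\alpha$
satisfies $\sum_\alpha\pi_\alpha\sigma_\alpha=0$. Put
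\[
\eta=\max_{\alpha,\gamma}\|\zeta_\alpha-\zeta_\gamma\|_\infty
+\lambda^{-1}\max_\alpha\|\sigma_\alpha\|_\infty .
\]
The solution with $h(0)=e^\zeta/\av{e^\zeta}$ satisfies
$H(t)\ge H(0)-C\eta\sqrt{\lambda tH(0)}$.
\end{lemma}

\begin{proof}
Let $\rho=\sum_\alpha\pi_\alpha h_\alpha$ and
$\bar\zeta=\sum_\alpha\pi_\alpha\zeta_\alpha$. From (\ref{gpk}) and
(\ref{balance}),
\[
\frac d{dt}\av{\zeta h}=\av{\sigma(h-\rho)}+\lambda\av{(\zeta-\bar\zeta)L(h-\rho)} .
\]
The right-hand side is at most $C\lambda\eta\av{|h-\rho|}$ in absolute value.
Irreducibility, the bound $\psi(x,y)\ge(x-y)^2/(2(x+y))$ and the
Cauchy-Schwarz inequality give $\av{|h-\rho|}\le C\sqrt{{\mathcal D}[h]}$.
Since $\lambda\int_0^t{\mathcal D}[h]\,dt'\le H(0)$,
\[
|\av{\zeta h(t)}-\av{\zeta h(0)}|\le C\eta\sqrt{\lambda tH(0)} .
\]
Finally, Gibbs' inequality reads
$H(t)\ge\av{\zeta h(t)}-\log\av{e^\zeta}$, with equality at $t=0$.
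\end{proof}

In particular $H(t)>H(0)/2$ for $t<cH(0)/(\lambda\eta^2)$, so that
\begin{equation}
T_H\ge\frac{c\,H(0)}{\lambda\eta^2}.
\label{lowH}
\end{equation}
Suppose in addition that $|\zeta|\le C$ and $H(0)\ge c$. Then
$\|h(0)-1\|^2\le C$, while $\|h(t)-1\|^2\ge H(t)\ge c$ on the same time
interval. This interval can thus contain only a bounded number of halvings of
$\|h-1\|^2$, and
\begin{equation}
T_2\ge\frac c{\lambda\eta^2}.
\label{low2}
\end{equation}

Take $\vv=0$. The choice $\zeta_1=1$ and $\zeta_\alpha=0$ for $\alpha\ne1$ has
$\eta=1$, and gives $T_2,T_H\ge c/\lambda$. The choice
$\zeta_\alpha=\cos2\pi x_1$ has $\eta\le2\pi b/\lambda$, and gives
$T_2,T_H\ge c\lambda/b^2$. This accounts for the first two terms of $\Theta$.

\subsection{A simple example: the vortex}

Let $V\ge2b$ and $0<\delta\le\delta_0$, where $\delta_0\le1/e$ is a small
constant. For $|x_1|,|x_2|\le1/2$ put $\varrho=(x_1^2+x_2^2+\delta^2)^{1/2}$.
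Fix a smooth function $\chi$ with $\chi(s)=s$ for $s\le1/4$ and $\chi$ constant
for $s\ge1/3$. The field
\[
\vv=V\big(-\partial_2\chi(\varrho),\ \partial_1\chi(\varrho),\ 0,\dots,0\big)
\]
is smooth, periodic and solenoidal. Since $|\vv|\le CV$ and
$|\nabla\vv|\le CV/\delta$,
\begin{equation}
\omega(\ell)\le CV\min(1,\ell/\delta).
\label{vortexmod}
\end{equation}

In the region $\varrho<1/4$, the first two components of $\vv+b\ee_\alpha$ have
the stream function $V\varphi_\alpha$, where
\[
\varphi_\alpha=\varrho+\frac bV\,(e_{\alpha,2}\,x_1-e_{\alpha,1}\,x_2),
\qquad\frac\varrho2\le\varphi_\alpha\le\frac{3\varrho}2 .
\]
Define $\zeta_\alpha=4\log_+(1/(8\varphi_\alpha))$. This function vanishes for
$\varrho\ge1/4$ and is constant along the trajectories of $\vv+b\ee_\alpha$, so
$\sigma_\alpha=0$. From $|\varphi_\alpha-\varphi_\gamma|\le2b\varrho/V$ we get
$\eta\le16b/V$.

Integration in polar coordinates gives $\av{e^\zeta}\le C\delta^{-2}$. On the
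set $x_1^2+x_2^2\le\delta^2$, of volume $\pi\delta^2$, we have
$e^\zeta\ge c\delta^{-4}$ and hence $h(0)\ge c\delta^{-2}$. Since $\phi\ge0$,
it follows that $H(0)\ge c\log(1/\delta)$ if $\delta_0$ is small enough.
Thus (\ref{lowH}) yields
\begin{equation}
T_H\ge\frac{c\,V^2\log(1/\delta)}{\lambda b^2},
\label{vortex}
\end{equation}
and for $\delta=\delta_0$, (\ref{low2}) yields $T_2\ge cV^2/(\lambda b^2)$.

It remains to place these vortices in ${\mathcal V}_\Omega$. Given $r\in(0,1]$,
take $\delta=\delta_0r$ and $V=c_1\Omega(r)$. By (\ref{vortexmod}) and the
concavity of $\Omega$, a small constant $c_1$ ensures
\[
\omega(\ell)\le\Omega(r)\min(1,\ell/r)\le\Omega(\ell).
\]
The requirement $V\ge2b$ holds if $\Omega(r)>C_1b$, with $C_1=2/c_1$. As
$\log(1/\delta)\ge\log(e/r)$, the supremum of (\ref{vortex}) over such $r$ is
the third term in the lower bound for $T_H$. For $T_2$ take $r=1$; if
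$\Omega(1)\le C_1b$, the third term is already dominated by $C/\lambda$.
This completes the proof of Theorem \ref{thm2}. \qed

\subsection{Dependence on the roughness of the flow}

Three families of moduli illustrate Theorem \ref{thm2}. Here $\asymp$ denotes
equality up to constants, which may also depend on the exponent $\beta\in(0,1]$.

For H\"older flows, $\Omega(r)=Vr^\beta$, norms and entropies have the same
worst-case time:
\[
\sup T_2\asymp\sup T_H\asymp\frac{b^2+\lambda^2+V^2}{\lambda b^2}.
\]

For $\Omega(r)=V[\log(e^2/r)]^{-\beta}$ the worst-case $T_2$ is unchanged, but
\[
\sup T_H\asymp\frac\lambda{b^2}
+\frac1\lambda\Big[1+(V/b)^{\max(2,1/\beta)}\Big].
\]
The two times therefore separate exactly when $\beta<1/2$.

For merely bounded flows, $\Omega\equiv V>C_1b$, the worst-case $T_2$ is again
unchanged, while $\sup T_H=\infty$. A failure of entropy decay in the presence
of $L^2$ decay was found in \cite{mw} for the zig-zag and bouncy particle
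samplers, where it is caused by tails at infinity. Here the domain is compact,
and the cause is trapping at small scales.

\section{Physical properties}
\label{sec4}

\subsection{Kac limit and discontinuous flows}
\label{sec41}

With $D_0=b^2/\lambda$, the bound of Theorem \ref{thm1}(ii) reads
\[
T_H\le C\Big(\frac1\lambda+\frac1{D_0}+\frac{W^2}{\lambda^2D_0}\Big).
\]
Fix the flow and let $b,\lambda\to\infty$ at constant $D_0$. Then $W=0$ as soon
as $b\ge4\omega(1)/w$, and the bound tends to $C/D_0$. This is the order of the
bound for the parabolic advection-diffusion equation, which holds for all
incompressible flows because advection does not enter the entropy balance.

Away from the Kac limit no flow-independent bound exists. A smooth vortex of
speed $V\gg b+\lambda$ slows relaxation by a factor of order
$V^2/(b^2+\lambda^2)$ relative to the fluid at rest. Interference between a
flow and a noise of finite correlation time has been studied for effective
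diffusivities in \cite{mc}. Theorem \ref{thm2} gives the largest possible
adverse effect on GPK relaxation.

The smoothness of $\vv$ can be removed. If $\vv$ is bounded, measurable and
solenoidal, spatial mollification does not increase $\omega$. For data of
finite entropy, the solutions of the mollified problems are equi-integrable,
and equicontinuous in time as distributions. A subsequence converges weakly
in $L^1$ at every time. The mollified fields converge boundedly almost
everywhere, so the limit solves (\ref{gpk}). By lower semicontinuity,
\[
\|h(t)-1\|^2\le2e^{-ct/\Theta(\omega(1))}\|h(0)-1\|^2,\qquad
H(t)\le2e^{-ct/\Theta(W)}H(0).
\]
Note that $W<\infty$ whenever $\omega(0^+)<wb/4$. This covers all flows that
are continuous in space uniformly in time, as well as flows with small jumps.

The standard-map protocol of \cite{part2} contains a discontinuous shear. It
has bounded variation, so bounded solutions are unique \cite{ambrosio}. The
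first estimate proves the exponential $L^2$ decay observed there, for all $b$
and $\lambda$. The second applies once $b$ exceeds a constant.

\subsection{Potential flows}

If $\nabla\cdot\vv\ne0$, the $L^2$-norm can diverge even on the torus. Suppose
that a steady field $\vv+b\ee_\alpha$ has a linearly stable zero at which
$-\nabla\cdot\vv>2\lambda$. Let $\nu_\alpha$ solve the continuity equation for
this field, with $\nu_\alpha(0)=h_\alpha(0)$ positive near the zero. Then
$h_\alpha(t)\ge e^{-\lambda t}\nu_\alpha(t)$, and
\[
\int\nu_\alpha(t)^2\,d\xx=\int\nu_\alpha(0)^2
\exp\Big(-\int_0^t\nabla\cdot\vv\,dt'\Big)d\xx ,
\]
where the inner integral is taken along trajectories. Hence $\|h(t)\|$ grows
exponentially. Singularities of this kind are familiar for switched systems
\cite{bhm}. The entropy does not diverge, however slow the switching.

\begin{theorem}
\label{thm3}
Assume {\rm (A1)}. Let $\nabla\cdot\vv\ge-d_0$ with $d_0\ge0$, and let $r$ be
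admissible. Then every probability density of finite entropy evolves so that
\[
H(t)\le2e^{-c\lambda t}H(0)+C\Big(\log\frac er+\frac{d_0}\lambda\Big).
\]
\end{theorem}

\begin{proof}
The entropy balance is now
\[
\frac{dH}{dt}=-\lambda{\mathcal D}[h]-\av{h\,\nabla\cdot\vv}\le-\lambda{\mathcal D}[h]+d_0 .
\]
The function $\psi$ is convex and homogeneous of degree one, hence
subadditive, and therefore ${\mathcal D}[1+h]\le{\mathcal D}[h]$. Also
$H\le\log R+\av{h\log_+(h/R)}$, and $H(\tau)\le H(t)+d_0\tau$ for
$0\le t\le\tau$. Lemma \ref{lem3} gives, with a constant $C_2\ge1$,
\[
H(\tau)\le d_0\tau+\log R+C_2
+\frac{C_2}{\lambda\tau}\big[H(0)-H(\tau)+d_0\tau\big].
\]
Since $\tau\le1/\lambda$, setting $B=\log R+C_2+(1+C_2)d_0/\lambda$ we find
\[
H(\tau)-B\le\Big(1+\frac{\lambda\tau}{C_2}\Big)^{-1}\big(H(0)-B\big).
\]
Iterate this inequality, noting that $\lambda\tau/C_2\le1$. Between consecutive
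multiples of $\tau$, $H$ increases by at most $d_0/\lambda$.
\end{proof}

\section{Concluding remarks}

The monotonicity properties of \cite{part2} have been strengthened to
exponential decay, with worst-case times determined up to constants in terms
of the stochastic speed, the transition rate and the modulus of continuity of
the flow. The two dissipation functions respond to different features of the
flow. The $L^2$-norm depends only on its amplitude, whereas the entropy
depends on every scale at which velocity increments exceed the stochastic
speed. In potential flows the entropy remains finite and enters a bounded
range exponentially fast.

Two questions are not settled here. The thresholds $w/4$ and $C_1$ in Theorem
\ref{thm2} differ, so the critical size of a velocity jump for uniform entropy
decay is located only between two multiples of $b$. The entropy estimate also
uses (A1), and we do not know whether it extends to every irreducible chain
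satisfying (A0), as the $L^2$ estimate does.

\end{document}
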